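\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Dfn}{Definition}[section]
\newtheorem{Exmp}{Example}[section]
\newtheorem{Rmk}{Remark}[section]

\DeclareMathOperator*{\Res}{Res}
\def\Hom{\mathop{\underline{\rm Hom}}\nolimits}
\def\bC{{\mathbf C}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Vab{{\mathcal V}_{\rm ab}}
\def\Vdab{{\mathcal V}^\dagger_{\rm ab}}
\def\gF{\mathfrak{F}}
\def\gX{\mathfrak{X}}
\def\ovpsi{{\overline{\psi}}}
\def\Lam{{\textstyle\bigwedge}}
\def\Proof{{\it Proof}. \quad}
\def\QED{{{} \hfill QED }\par \medskip}

\begin{document}
\title{Ghost Vacua as Volume Forms}
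\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersen and Ueno proved that the ghost vacua of the $bc$-system of spin zero
form a line bundle over a family of pointed curves, namely the determinant
bundle of the canonical sheaf. We give a direct proof of this theorem. The Fock
space is an increasing union of exterior algebras, and on each of them the gauge
conditions say that a vacuum is a volume form on a certain finite-dimensional
vector space. The same few lines apply to every reduced curve and to families.
They use neither degeneration of curves nor the theory of Clifford modules.
Finally we deduce the connection on the line bundle and compute its curvature.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{AU1} Andersen and Ueno attach a space of ghost vacua to each
$N$-pointed curve with formal coordinates. Their main theorem says that this
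space has dimension one, and that over a family of curves one obtains an
invertible sheaf, isomorphic to the determinant bundle of the relative canonical
sheaf. In \cite{AU2} a fractional power of this line bundle is used to cancel
the curvature of the connection of \cite{TUY}. The purpose of the present paper
is to give a short proof of the main theorem of \cite{AU1}.

The idea is to impose the two gauge conditions one after the other. Let $C$ be
the curve and $S$ the divisor of marked points, and suppose for the moment that
$C$ is smooth. The Fock space is the union over $n\ge1$ of the exterior algebras
of Laurent series truncated at order $n$. Hence a linear functional on it is a
compatible sequence of alternating forms. The gauge condition for functions says
that the $n$-th form descends to $H^1(C,\cO_C(-nS))$. By Serre duality the gauge
condition for one-forms then says that it has top degree. So it is a volume
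form, and a volume form for one value of $n$ determines all the others.

The proof in \cite{AU1} is an induction on the genus. It needs the coherence of
the sheaf of vacua, a connection, propagation of vacua, factorization at a node,
and the convergence of a sewing series. A shorter route is known, through the
Clifford modules of Tate vector spaces studied by Beilinson, Feigin and Mazur
\cite{BFM}. Gaitsgory \cite[Proposition 11.1 and Lemma 11.1]{G} follows it to
show that the conformal blocks of a $bc$-system on a smooth curve are
one-dimensional, and this is the earlier work closest to ours. On that route one
makes the pairs consisting of a function and a one-form into a topological
quadratic space, shows that the global pairs form a Lagrangian subspace, and
applies an infinite-dimensional version of the theorem on pure spinors
\cite{Ch}. The resulting line is the Pl\"ucker line of a point of Sato's
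Grassmann manifold, as in \cite{KNTY}.

Our argument may be viewed as an elementary replacement for this use of spinors.
There is no quadratic space, no Lagrangian subspace, no classification of
Clifford modules and no infinite product of Laurent series. What remains is the
fact that an exterior algebra modulo all contractions is its top exterior power.
Since no choices are made, a single computation gives the dimension, the local
freeness and the determinant, for singular curves as well as for smooth ones.
The ingredients are classical: the exhaustion of the Fock space by exterior
algebras is implicit in its definition \cite{KR}, and twisting by a divisor is
the usual way to compute a determinant of cohomology \cite{KM}. Our contribution
is the shortcut obtained by combining them. From \cite{AU1} we take only the
definitions.

The paper is arranged as follows. In section 1 we shall write the Fock space as
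a union of exterior algebras. In section 2 we shall define the ghost vacua,
state the main theorem, and record what we need from Serre duality.

Section 3 contains the proof. For families it assumes that every irreducible
component of a fiber carries a marked point. This is condition (Q) of
\cite{TUY}. It is used tacitly in \cite{AU1}, where marked points are required
explicitly only on connected components.

In section 4 we shall drop this condition. The ghost vacua still form a line
bundle, but an example shows that the remaining assertions on families can fail.

In section 5 we shall derive the connection and the curvature formula of
\cite{AU1} from the main theorem. Sewing and preferred sections play no role in
our proof, and we do not revisit the results of \cite{AU1} about them.

\section{Fermion Fock space}

Let $\cF$ be the complex vector space with basis the semi-infinite monomials
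$$
\xi^{m_1}\wedge\xi^{m_2}\wedge\cdots,\qquad m_1<m_2<\cdots,
$$
where $m_i=i-1-p$ for all large $i$ and some integer $p$, called the
{\it charge}. Our $\xi^m$ is the vector $\overline e_{-m-1/2}$ of \cite{AU1}.
The operator $\ovpsi_{m+1/2}$ is exterior multiplication by $\xi^m$, and
$\psi_{-m-1/2}$ is the interior product which deletes $\xi^m$. Put
$$
\psi(z)=\sum_\nu\psi_\nu z^{-\nu-1/2},\qquad
\ovpsi(z)=\sum_\nu\ovpsi_\nu z^{-\nu-1/2}.
$$
Let $\cF_N=\cF^{\otimes N}$, graded by the total charge. We write $\xi_j$ for
the variable of the $j$-th factor. The symbol $\rho_j$ denotes the action of a
fermion operator on that factor, multiplied by $(-1)^{p_1+\cdots+p_{j-1}}$,
where $p_i$ is the charge of the $i$-th factor.

Let $\cB$ be a connected complex manifold, possibly a point. Put
$$
\cF_N(\cB)=\cF_N\otimes\cO_\cB,\qquad
H=\bigoplus_{j=1}^N\cO_\cB((\xi_j)),\qquad
H_n=\bigoplus_{j=1}^N\xi_j^n\cO_\cB[[\xi_j]].
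$$
For $f=(f_j)\in H$ and $\omega=(\omega_j)$ with
$\omega_j\in\cO_\cB((\xi_j))d\xi_j$ define
$$
\ovpsi[f]=\sum_j\Res_{\xi_j=0}\rho_j(\ovpsi(\xi_j))f_j\,d\xi_j,\qquad
\psi[\omega]=\sum_j\Res_{\xi_j=0}\rho_j(\psi(\xi_j))\,\omega_j .
$$
On each vector of $\cF_N(\cB)$ these are finite sums. They satisfy
\begin{equation}\label{car}
\bigl[\ovpsi[f],\ovpsi[f']\bigr]_+=0,\qquad
\bigl[\psi[\omega],\ovpsi[f]\bigr]_+=(f,\omega),\qquad\text{where }
(f,\omega)=\sum_j\Res_{\xi_j=0}f_j\omega_j .
\end{equation}

Let $\cF^n\subset\cF_N(\cB)$ be spanned by the monomials which contain $\xi_j^m$
for all $j$ and all $m\ge n$. These submodules increase with $n$ and their union
is $\cF_N(\cB)$. Put
$\Omega_n=\bigotimes_j(\xi_j^n\wedge\xi_j^{n+1}\wedge\cdots)$.

\begin{Lem}\label{fock}
The map $f_1\wedge\cdots\wedge f_k\mapsto\ovpsi[f_1]\cdots\ovpsi[f_k]\Omega_n$
identifies the exterior algebra $\Lam(H/H_n)$ with $\cF^n$. Under this
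identification
\begin{enumerate}
\item $\ovpsi[f]$ is exterior multiplication by $f$;
\item if $\omega$ has poles of order at most $n$, then $\psi[\omega]$ is the
contraction $i(\omega)$ with the linear form $(\,\cdot\,,\omega)$;
\item the inclusion $\cF^n\subset\cF^{n+1}$ is
$u\mapsto\pm\,u\wedge\xi_1^n\wedge\cdots\wedge\xi_N^n$.
\end{enumerate}
\end{Lem}

\Proof The operators $\ovpsi[f]$ anticommute, and they kill $\Omega_n$ for
$f\in H_n$. Hence the map is well defined and has property 1. Up to sign it
carries the monomials in the $\xi_j^m$, $m<n$, bijectively to the basis of
$\cF^n$. Property 2 follows from $\psi[\omega]\Omega_n=0$ and \eqref{car}.
Property 3 follows from
$\Omega_n=\pm\ovpsi[\xi_1^n]\cdots\ovpsi[\xi_N^n]\Omega_{n+1}$. \QED

\section{Ghost Vacua}

An {\it $N$-pointed curve} $\gX$ consists of a reduced projective curve $C$ and
distinct smooth points $Q_1,\ldots,Q_N$ with formal coordinates
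$\xi_1,\ldots,\xi_N$. Each connected component of $C$ is required to contain a
marked point. A {\it family}
$$
\gF=(\pi:\cC\rightarrow\cB;\ s_1,\ldots,s_N;\ \xi_1,\ldots,\xi_N)
$$
is a proper flat map of complex manifolds, with sections $s_j$ and formal
coordinates along them, whose fibers $\gF(b)$ are $N$-pointed curves with at
most nodes. To treat both cases at once, we also allow $\gF$ to denote a single
curve $\gX$, with arbitrary singularities, over a point $\cB$.

Let $S=\sum_j s_j(\cB)$ and let $\omega_{\cC/\cB}$ be the dualizing sheaf. Let
$A\subset H$ be the sheaf of Laurent expansions of sections of
$\pi_*\cO_\cC(*S)$. Put
$$
K_n=\pi_*\omega_{\cC/\cB}(nS),\qquad K=\bigcup_{n\ge1}K_n .
$$
A section of $K$ acts on $\cF_N(\cB)$ through its Laurent expansions.

\begin{Dfn}\label{vacua}
A {\it ghost vacuum} is an $\cO_\cB$-linear functional $\langle\Phi|$ on
$\cF_N(\cB)$ which satisfies the {\it gauge conditions}
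$$
\langle\Phi|\ovpsi[f]=0\quad(f\in A),\qquad
\langle\Phi|\psi[\omega]=0\quad(\omega\in K).
$$
The sheaf of ghost vacua is denoted by $\Vdab(\gF)$. The sheaf of {\it dual
ghost vacua} is
$$
\Vab(\gF)=\cF_N(\cB)\big/\bigl(\ovpsi[A]\cF_N(\cB)+\psi[K]\cF_N(\cB)\bigr).
$$
Thus $\Vdab(\gF)=\Hom_{\cO_\cB}(\Vab(\gF),\cO_\cB)$.
\end{Dfn}

\begin{Rmk}
In \cite{AU1} the dual of $\cF_N$ is written as a direct sum over the charges
$(p_1,\ldots,p_N)$. We take all linear functionals, as the duality between
$\Vab$ and $\Vdab$ used there requires. For a single curve \cite{AU1} also
defines the vacua by correlation functions. We shall check in Proposition
\ref{corr} that the two definitions agree.
\end{Rmk}

We say that $\gF$ satisfies (Q) if every irreducible component of every fiber
meets $S$. This is automatic when the fibers are smooth. We can now state the
main theorem, which covers Theorems 3.2, 3.3 and 5.2 of \cite{AU1}.

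\begin{Thm}\label{main}
\begin{enumerate}
\item For every $N$-pointed curve $\gX$ we have
$$\dim\Vdab(\gX)=\dim\Vab(\gX)=1.$$
\item If $\gF$ satisfies {\rm(Q)}, then $\Vab(\gF)$ and $\Vdab(\gF)$ are
invertible sheaves, dual to each other. Their fibers at $b$ are $\Vab(\gF(b))$
and $\Vdab(\gF(b))$, and there is a natural isomorphism
$$
\Vdab(\gF)\cong\det\pi_*\omega_{\cC/\cB}\otimes
(\det R^1\pi_*\omega_{\cC/\cB})^{-1}.
$$
For connected fibers the right hand side is $\det\pi_*\omega_{\cC/\cB}$.
\item The sheaf $\Vdab(\gF)$ is invertible even if {\rm(Q)} fails.
\end{enumerate}
\end{Thm}

Parts 1 and 2 will be proved in section 3, and part 3 in section 4. We shall use
two standard theorems.

{\it Serre duality} \cite[\S5.2]{Co}. For an $N$-pointed curve the spaces
$H^1(C,\cO_C(-nS))$ and $H^0(C,\omega_C(nS))$ are dual. On the class of a
principal part $f\in H/H_n$ the pairing is $(f,\omega)$. In particular we have
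the residue theorem $(A,K)=0$, which then holds in families fiber by fiber.

{\it Grauert's theorem} \cite[Chapter 10]{GR}. For a line bundle $L$ on a
family, $\dim H^i(C_b,L_b)$ is upper semicontinuous in $b$ and the Euler
characteristic is constant. Where $\dim H^i(C_b,L_b)$ is constant, $R^i\pi_*L$
is locally free with fibers $H^i(C_b,L_b)$.

For $n\ge1$ put
$$
W_n=H/(A+H_n).
$$

\begin{Lem}\label{geom}
\begin{enumerate}
\item $A\cap H_1=0$.
\item The sheaf $R^1\pi_*\cO_\cC(-nS)$ is locally free with fibers
$H^1(C_b,\cO(-nS))$, and it contains $W_n$. Under {\rm(Q)} it equals $W_n$.
\item For a single curve, $\omega\mapsto(\,\cdot\,,\omega)$ maps $K_n$ onto the
dual $W_n^*$. Under {\rm(Q)} it is an isomorphism $K_n\cong W_n^*$.
\end{enumerate}
\end{Lem}

\Proof A holomorphic function on a fiber is constant on connected components, so
it is zero if it vanishes on $S$. This proves 1. It also gives
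$H^0(C_b,\cO(-nS))=0$. Hence $\dim H^1(C_b,\cO(-nS))=\dim H^0(C_b,\omega(nS))$
is constant, and Grauert's theorem applies to $R^1\pi_*\cO_\cC(-nS)$ and to
$K_n$. The cohomology sequences of the inclusions
$\cO_\cC(-nS)\subset\cO_\cC(mS)$ give the exact sequence
$$
0\rightarrow W_n\rightarrow R^1\pi_*\cO_\cC(-nS)\rightarrow
\varinjlim_m R^1\pi_*\cO_\cC(mS).
$$
Under (Q) the divisor $S$ is ample on each fiber, so the last term is zero. This
proves 2. For a single curve every linear form on $W_n$ extends to
$H^1(C,\cO_C(-nS))$, so it comes from $K_n$ by Serre duality. Under (Q) the
pairing of $W_n$ with $K_n$ is perfect on each fiber. This proves 3. \QED

\section{Ghost Vacua and Determinant Bundles}

The following theorem is the heart of the paper.

\begin{Thm}\label{det}
Let $\gF$ be a single curve or a family satisfying {\rm(Q)}. For every $n\ge1$
the map of Lemma \ref{fock} induces an isomorphism
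$$
\det W_n\cong\Vab(\gF).
$$
\end{Thm}

\Proof Put $V_n=\cF^n/(\ovpsi[A]\cF^n+\psi[K_n]\cF^n)$. Every vector and every
gauge relation occurs for some $n$. Hence $\Vab(\gF)=\varinjlim V_n$.

The quotient of $\cF^n=\Lam(H/H_n)$ by the ideal generated by $A$ is $\Lam W_n$.
Therefore
\begin{equation}\label{Vn}
V_n=\Lam W_n\big/\,i(K_n)\Lam W_n .
\end{equation}
By Lemma \ref{geom}, $W_n$ is locally free of finite rank and $K_n$ supplies all
linear forms on it. A contraction has no component of top degree. On the other
hand, if $\{w_a\}$ is a local basis of $W_n$, a monomial $u$ which omits $w_a$
equals $i(w_a^*)(w_a\wedge u)$. Thus $V_n=\det W_n$.

Since $A\cap H_n=0$, the sequence
\begin{equation}\label{step}
0\rightarrow\bigoplus_{j=1}^N\cO_\cB\,\xi_j^n\rightarrow W_{n+1}
\rightarrow W_n\rightarrow0
\end{equation}
is exact. By part 3 of Lemma \ref{fock}, the map $V_n\rightarrow V_{n+1}$ is up
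to sign the isomorphism $\det W_n\cong\det W_{n+1}$ which this sequence defines.
Hence every $V_n$ maps isomorphically to the limit. \QED

{\it Proof of Theorem \ref{main}, parts 1 and 2}. \quad Theorem \ref{det} gives
part 1, and under (Q) it gives invertibility and duality. It also gives the
statement on fibers, because the fiber of $W_1$ at $b$ is $H^1(C_b,\cO(-S))$,
which is the space $W_1$ of the curve $\gF(b)$. Moreover
$\Vdab(\gF)\cong\det W_1^*\cong\det K_1$. Since $R^1\pi_*\omega_{\cC/\cB}(S)=0$
by duality, the residues along $S$ give the exact sequence
$$
0\rightarrow\pi_*\omega_{\cC/\cB}\rightarrow K_1\rightarrow\cO_\cB^N
\rightarrow R^1\pi_*\omega_{\cC/\cB}\rightarrow0 .
$$
Its terms are locally free, as the number of connected components is constant in
a proper flat family of reduced curves. Now take determinants. For connected
fibers the sum of the residues identifies the last term with $\cO_\cB$. \QED

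Theorem \ref{det} also gives a formula for the vacuum.

\begin{Cor}
Assume {\rm(Q)} and let $\omega_1,\ldots,\omega_r$ be a local basis of $K_n$.
There is a unique ghost vacuum such that for all $f_1,\ldots,f_k\in H$
$$
\langle\Phi|\ovpsi[f_1]\cdots\ovpsi[f_k]\Omega_n\rangle=
\begin{cases}\det\bigl((f_a,\omega_c)\bigr)_{1\le a,c\le r}&\text{if }k=r,\\
0&\text{if }k\ne r,\end{cases}
$$
and it generates $\Vdab(\gF)$.
\end{Cor}

Finally let us compare Definition \ref{vacua} with \cite[Definition 3.1]{AU1}.

\begin{Prop}\label{corr}
A functional $\langle\Phi|$ on $\cF_N$ is a ghost vacuum for a curve $\gX$ if
and only if for every $v\in\cF_N$ the tuples
$$
h=\bigl(\langle\Phi|\rho_j(\psi(\xi_j))v\rangle\bigr)_j,\qquad
\eta=\bigl(\langle\Phi|\rho_j(\ovpsi(\xi_j))v\rangle\,d\xi_j\bigr)_j
$$
are the expansions of a section of $\cO_C(*S)$ and of a section of
$\omega_C(*S)$, respectively.
\end{Prop}

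\Proof These are Laurent series, and
$(h,\omega)=\langle\Phi|\psi[\omega]v\rangle$,
$(f,\eta)=\langle\Phi|\ovpsi[f]v\rangle$. So the residue theorem gives the
``if'' part. Conversely, suppose $(h,K)=0$. By Lemma \ref{geom} we have
$h\in A+H_n$ for all $n\ge1$, and the component in $A$ is independent of $n$.
Hence $h\in A$. If $(A,\eta)=0$, then $\eta$ defines a linear form on $W_n$ for
large $n$. This form comes from some $\omega\in K_n$, and $\eta$ is the
expansion of $\omega$. \QED

\section{Components without Marked Points}

In this section $\gF$ is a family which need not satisfy (Q). We shall use two
facts about coherent sheaves on a manifold \cite[Chapter II, \S1.1]{OSS}. A
torsion-free sheaf is locally free outside an analytic set of codimension at
least two, and the dual of a sheaf of rank one is invertible.

\medskip
{\it Proof of Theorem \ref{main}, part 3}. \quad By Lemma \ref{geom}, $W_n$ is
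an increasing union of coherent subsheaves of a vector bundle. Hence it is
coherent and torsion-free, say of rank $r$. The equality
$\Vab(\gF)=\varinjlim V_n$ and the formulas \eqref{Vn} and \eqref{step} were
obtained without (Q). Over the dense open set of smooth fibers (Q) holds, and
there $V_n=\Lam^rW_n$. Therefore the graded pieces of \eqref{Vn} of degree
different from $r$ are torsion sheaves, and so is $i(K_n)\Lam^{r+1}W_n$. Thus
$$
\Hom(V_n,\cO_\cB)=\Hom(\Lam^rW_n,\cO_\cB),
$$
and this sheaf is invertible. By \eqref{step} the map
$\Hom(V_{n+1},\cO_\cB)\rightarrow\Hom(V_n,\cO_\cB)$ is an isomorphism wherever
$W_n$ is locally free. A map of line bundles which is an isomorphism outside
codimension two is an isomorphism. Hence
$\Vdab(\gF)=\varprojlim\Hom(V_n,\cO_\cB)$ is invertible. \QED

The next example shows that (Q) cannot be omitted from part 2.

\begin{Exmp}
Let $\cB$ be a disk. Let the fiber over $0$ consist of two smooth curves $C_1$,
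$C_2$ of genera $g_1,g_2\ge1$ meeting in one node, and let the other fibers be
smooth. Take $N=1$ and $s_1(0)\in C_1$. By Theorem \ref{det} the line
$\Vab(\gF(b))$ has charge $\dim W_1-1$, where $W_1$ is formed for the curve
$\gF(b)$. For $b\ne0$ this charge is $g_1+g_2-1$. For $b=0$ it is $g_1-1$,
because a function with a pole only at $s_1(0)$ is constant on $C_2$.

Now $\Vab(\gF)$ is graded by the charge, and restriction to a fiber maps it onto
$\Vab(\gF(b))$, preserving the charge. If it were invertible, it would have only
one non-zero graded piece, and the two charges would be equal. So $\Vab(\gF)$ is
not invertible. Also, the image of $W_1$ in $H^1(C_0,\cO(-S))$ is a proper
subspace. Hence the natural map $\det K_1\rightarrow\Vdab(\gF)$, which is an
isomorphism for $b\neq0$, vanishes at $b=0$.
\end{Exmp}

\section{Connection and Curvature}

In \cite{AU1} the connection is a step in the proof of the main theorem. Here we
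shall reverse the order. Let $\gF$ be a family satisfying (Q). Near a node $\pi$
has the form $xy=t$, where $t$ is one of the coordinates of $\cB$. The
hypersurfaces $t=0$ make up the divisor $\Delta$ of singular fibers. Let
$\Theta_\cB(-\log\Delta)$ be the sheaf of vector fields tangent to them.

Let $\cL$ be the sheaf on $\cB$ of meromorphic vector fields $\tau$ on $\cC$,
with poles only along $S$, which project to a section $X=\theta(\tau)$ of
$\Theta_\cB(-\log\Delta)$. The map $\theta$ is surjective. Indeed, $X$ lifts
locally on $\cC$, since $t\,\partial/\partial t$ lifts to
$x\,\partial/\partial x$ at a node. The obstruction to patching the lifts lies
in $R^1\pi_*\Theta_{\cC/\cB}(mS)$, which by (Q) vanishes locally for large $m$.
For $\tau,\sigma\in\cL$ we write the expansions along $s_j(\cB)$ as
$$
\tau=X+\ell_j\frac{d}{d\xi_j},\qquad\sigma=Y+m_j\frac{d}{d\xi_j},
$$
where $X$ and $Y$ act on the coefficients of Laurent series.

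The energy-momentum tensor is the normally ordered product
$T(z)={:}\psi'(z)\ovpsi(z){:}=\sum L_nz^{-n-2}$. It satisfies the classical
relations (see \cite[Lecture 4]{KR})
\begin{gather*}
[L_n,\psi(z)]=z^{n+1}\psi'(z),\qquad
[L_n,\ovpsi(z)]=\bigl(z^{n+1}\ovpsi(z)\bigr)',\\
[L_n,L_k]=(n-k)L_{n+k}-\tfrac16(n^3-n)\delta_{n+k,0}.
\end{gather*}
Define an operator on $\cF_N(\cB)$ by
$$
D(\tau)=X-\sum_j\Res_{\xi_j=0}\ell_j\,T(\xi_j)\,d\xi_j ,
$$
where $T(\xi_j)$ acts on the $j$-th factor. The above relations give
\begin{gather}
\bigl[D(\tau),\ovpsi[f]\bigr]=\ovpsi[\tau f],\qquad
\bigl[D(\tau),\psi[\omega]\bigr]=\psi[{\rm Lie}_\tau\,\omega],\label{lie}\\
[D(\tau),D(\sigma)]=D([\tau,\sigma])-\tfrac16\gamma(\tau,\sigma),\qquad
\gamma(\tau,\sigma)=\sum_j\Res_{\xi_j=0}\ell_j'''m_j\,d\xi_j .\label{vir}
\end{gather}
The Lie derivative along $\tau$ preserves $A$. It also preserves $K$, since the
nodes have codimension two in $\cC$. Hence by \eqref{lie} the operator $D(\tau)$
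acts on $\Vab(\gF)$.

As in \cite{AU1}, fix a relative bidifferential $\beta$ of the form
$dw\,dz/(w-z)^2+\text{holomorphic}$ along the diagonal, away from the nodes. The
formula
$$
P(z)\,dz^2=6\lim_{w\rightarrow z}\Bigl(\beta(w,z)-\frac{dw\,dz}{(w-z)^2}\Bigr)
$$
defines a projective connection. That is, under a change of coordinate $w=w(z)$
we have $P(z)=P(w)w'^2+\{w;z\}$, where $\{w;z\}$ is the Schwarzian derivative.
Put
$$
\kappa_\beta(\tau)=\sum_j\Res_{\xi_j=0}\ell_j\,P(\xi_j)\,d\xi_j .
$$

The proof of the next lemma adapts a known argument, based on the fact that the
vector fields on a smooth affine curve are spanned by commutators; see
\cite{BFM} and also \cite{ADKP}.

\begin{Lem}\label{vert}
If $\theta(\tau)=0$, then $D(\tau)$ acts on $\Vab(\gF)$ as multiplication by
$\frac16\kappa_\beta(\tau)$.
\end{Lem}

\Proof The operator $D(\tau)$ is $\cO_\cB$-linear, so by Theorem \ref{main} it
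is multiplication by a holomorphic function, whose values can be computed on the
fibers. By continuity it is enough to treat a single smooth curve $C$. Let
$\ell$ and $m$ be algebraic vector fields on the affine curve $C\setminus S$.
Since scalars commute, \eqref{vir} gives $D([\ell,m])=\frac16\gamma(\ell,m)$.

By the transformation rule, the Lie derivative of $P$ along $\ell$ is
$\ell'''+2P\ell'+P'\ell$. It is a global meromorphic quadratic differential,
because a difference of two projective connections is a quadratic differential.
Multiply it by $m$, apply the residue theorem, and integrate the last term by
parts. We obtain
$$
\gamma(\ell,m)=\sum_j\Res_{\xi_j=0}P\,(\ell_jm_j'-\ell_j'm_j)\,d\xi_j
=\kappa_\beta([\ell,m]).
$$
Thus the lemma holds for commutators.

Finally, let $f$ run through the regular functions on $C\setminus S$. The
functions $\ell(f)$ span an ideal without common zeros, so we can write
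$1=\sum_a\ell_{(a)}(f_a)$. The identity $2\,\ell(f)\,m=[\ell,fm]+[m,f\ell]$ now
shows that every $m$ is a sum of commutators. \QED

\begin{Thm}
The formula
$$
\nabla^{(\beta)}_X=D(\tau)-\tfrac16\kappa_\beta(\tau),\qquad\theta(\tau)=X,
$$
defines a holomorphic connection on $\Vab(\gF)$, with at most logarithmic
singularities along $\Delta$. For $X=\theta(\tau)$ and $Y=\theta(\sigma)$ its
curvature is
\begin{equation}\label{curv}
R(X,Y)=\frac16\Bigl\{\kappa_\beta([\tau,\sigma])-X\kappa_\beta(\sigma)
+Y\kappa_\beta(\tau)-\gamma(\tau,\sigma)\Bigr\}.
\end{equation}
The dual connection on $\Vdab(\gF)$ has curvature $-R$. The connections defined
by two bidifferentials differ by a one-form on $\cB$ which is holomorphic off
$\Delta$ and at most logarithmic along $\Delta$.
\end{Thm}

\Proof By Lemma \ref{vert} the operator $\nabla^{(\beta)}_X$ is independent of
the lift $\tau$. It is $\cO_\cB$-linear in $X\in\Theta_\cB(-\log\Delta)$ and
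satisfies the Leibniz rule, so it is a logarithmic connection. Formula
\eqref{curv} follows from \eqref{vir} on taking $[\tau,\sigma]$ as the lift of
$[X,Y]$. The last two assertions hold for any logarithmic connections on a line
bundle. \QED

\begin{Rmk}
The function $\kappa_\beta$ is denoted by $b_\omega$ in \cite{AU1}. With this
change of notation \eqref{curv} is the curvature formula of
\cite[Theorem 4.2]{AU1}, which is compared there with the curvature of the
non-abelian theory of \cite{TUY}.
\end{Rmk}

\end{document}
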